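\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\fL}{f_{\rm L}}
\newcommand{\fR}{f_{\rm R}}
\newcommand{\bL}{\beta_{\rm L}}
\newcommand{\bR}{\beta_{\rm R}}
\newcommand{\tL}{\tau_{\rm L}}
\newcommand{\tR}{\tau_{\rm R}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal damping of a string under an $L^p$ constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

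\begin{abstract}
We study the best decay rate of a string whose damping is non-negative and has $L^p$ norm at most $M$. As $M\to\infty$, this rate is asymptotic to $(M/C_p)^{p/(3p-2)}$ for $1\le p<2$, with an explicit constant $C_p$. It is of exact order $M^{1/2}$ for $p=2$, and we bound it between two powers of $M$ for $p>2$. Optimal dampings exist for $p>1$. For large $M$ they are neither symmetric nor unique, and up to reflection they converge to the singular damping $1/x$. For $1<p<2$ we determine their shape: asymptotically, the whole norm is spent on an explicit boundary layer at the end opposite to the singularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $a\ge0$ be an integrable function on $\cI:=(0,1)$ and consider the damped string
\begin{equation}\label{DWE}
\left\{
\begin{aligned}
u_{tt}+2a(x)u_t&=u_{xx},\qquad x\in\cI,\quad t>0,\\
u(0,\cdot)=u(1,\cdot)&=0 .
\end{aligned}
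\right.
\end{equation}
Its eigenvalues are the numbers $\la$ for which
\begin{equation}\label{EV}
f''=(\la^2+2\la a)f,\qquad f(0)=f(1)=0,
\end{equation}
has a non-trivial solution. We write $\om(a):=-\sup\Re\la$ for the negative of the spectral abscissa. The exponential decay rate of \eqref{DWE} in the energy norm is at most $\om(a)$, and Cox and Zuazua \cite{CZ} proved that the two coincide if $a\in BV(\cI)$.

The best constant damping is $a\equiv\pi$, with $\om(a)=\pi$. Cox and Overton \cite{CO} showed that it is locally optimal along lines, and Freitas \cite{F} found that it is not a global optimum. Castro and Cox \cite{CC} then proved that $\om$ is unbounded along the family $1/(x+1/n)$, whose limit $1/x$ brings every solution to rest in finite time. An optimum can therefore exist only under a constraint. Freitas, Hefti and Siegl, at the end of their study of the dampings $\alpha/x$, proposed to restrict an $L^p$ norm, and asked whether there is then an optimal damping and what it looks like \cite[Sec.~4]{FHS}. This is the problem treated here. We set
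\[
\Omega_p(M):=\sup\{\om(a)\,:\,a\ge0,\ \|a\|_p\le M\},\qquad 1\le p\le\infty .
\]
The dampings of Castro and Cox have integral $\log(n+1)$, which bounds $\om$ from above, while their $L^p$ norm is of order $n^{1-1/p}$. For $p>1$ they thus give at best a logarithmic lower bound for $\Omega_p(M)$, and we know of no better one in the literature. Norm constraints have been studied for the related problem of optimizing a single resonance, cf.~\cite{K}; here the whole spectrum has to be controlled at once.

We will show that, as $M\to\infty$,
\[
\Omega_p(M)\sim\Big(\frac M{C_p}\Big)^{\frac p{3p-2}}\quad(1\le p<2),
\qquad
\Omega_2(M)\asymp M^{1/2},
\]
with $C_p$ explicit, cf.~Theorem~\ref{thm:rate}. For $p>2$ we obtain power bounds whose exponents do not match; for $p=\infty$ they are $1/4$ and $1/3$. Our lower bounds come from dampings in $BV(\cI)$, so all of these estimates hold for the decay rate of the energy norm as well.

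We also answer the question about the shape for large $M$, cf.~Theorem~\ref{thm:shape}. The two ends of an optimally damped string play different roles. Up to reflection, the optimizers converge to $1/x$ inside $\cI$ for every $p>1$. For $1<p<2$ this part has negligible norm, and the budget goes into a layer of width $\om^{-2}$ and height $\om^3$ at $x=1$, with an explicit profile. In our construction, the end $x=0$ absorbs the frequencies up to a multiple of $\om^3$ with exponentially small reflection, and the layer absorbs all higher ones. The main point of the upper bound is that an end which absorbs the low frequencies cannot carry a layer as well.

\section{Spectrum and existence of optimal dampings}

Limits of dampings may be measures, so we begin in that generality. Let $d(x):=\min\{x,1-x\}$. A non-negative Radon measure $\mu$ on $\cI$ is called \emph{admissible} if $\sup_{t>0}\mu\{t\le d\le 2t\}<\infty$. This includes $\mu=a\,\dd x$ with $0\le a\in L^1(\cI)$. For $0\le x<y\le1$, let $S(x,y;\la)$ be the value at $y$ of the solution of
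\begin{equation}\label{ODE}
f''=\la^2f+2\la f\mu,\qquad f(x)=0,\quad f'(x+)=1 .
\end{equation}
Since $\int d\,\dd\mu<\infty$, it is given by a convergent Volterra series, and it is a real entire function of $\la$. As a function of $x$, it solves the same equation with Cauchy data $(0,-1)$ at $y$. We put
\[
\fL(y;\la):=S(0,y;\la),\qquad \fR(x;\la):=S(x,1;\la),\qquad D(\la):=S(0,1;\la).
\]
The eigenvalues are the zeros of $D$. Writing $S$ as a determinant formed from a fundamental system, we obtain
\begin{equation}\label{Pl}
S(w,y)S(x,z)=S(w,x)S(y,z)+S(w,z)S(x,y),\qquad w<x<y<z .
\end{equation}

For $s>0$, let $B_{x,y}(s)$ be the non-negative trace class operator in $L^2((x,y),\mu)$ with the symmetric kernel
\[
\frac{2\sinh s(t-x)\,\sinh s(y-t')}{\sinh s(y-x)}\le e^{-s(t'-t)},\qquad t\le t' .
\]
We use three standard facts. The first is the Jost--Pais formula \cite{JP},
\begin{equation}\label{JP}
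S(x,y;\pm s)=\frac{\sinh s(y-x)}s\,\det\big(1\pm B_{x,y}(s)\big).
\end{equation}
The second is the Birman--Schwinger principle: $\|B_{x,y}(s)\|\le\theta$ if and only if
\begin{equation}\label{BS}
2s\int u^2\,\dd\mu\le\theta\int(u'^2+s^2u^2)\,\dd t,\qquad u\in W_0^{1,2}(x,y).
\end{equation}
The third is that, for $\la=s>0$, the Green's function is dominated by the free one:
\begin{equation}\label{Green}
\frac{\fL(x;s)\fR(y;s)}{D(s)}\le\frac{e^{-s(y-x)}}{2s},\qquad x\le y .
\end{equation}
Below, $c$ and $C$ denote positive constants which may change from line to line.

\begin{proposition}\label{prop:basic}
Let $\mu$ be admissible, let $\ell=y-x$ and $S=S(x,y;\cdot)$. Then $S(s)=e^{s\ell+o(s)}$ as $s\to+\infty$, and
\begin{equation}\label{Had}
S(\la)=\ell\,e^{\beta\la}\prod_j\Big(1+\frac\la{z_j}\Big),\qquad\Re z_j\ge0,\quad 0\le\beta\le\ell,
\end{equation}
where conjugate factors are grouped. Let $\Phi(s):=\log|S(s)/S(-s)|$ and $\overline\Phi(\sigma):=\sigma^{-1}\int_\sigma^{2\sigma}\Phi$. The following hold, with an absolute constant $c$.
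\begin{enumerate}[\upshape(i)]
\item $\Phi(s)\ge2\beta s$, and $\Phi(s)=2\beta s+o(s)$ along a sequence $s\to\infty$, which can be chosen common to finitely many intervals $(x,y)$.
\item $\Phi(s)\ge c\min\{s/\sigma,\sigma/s\}\,\overline\Phi(\sigma)$ for all $s,\sigma>0$.
\item If $\Re z_j\ge s$ for all $j$, then $\Phi(s)\ge c\,s\,S'(0)/S(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|\la|$ be large. Where $d\le1/|\la|$, the Volterra series is controlled by $|\la|\int_{d\le1/|\la|}d\,\dd\mu\le C$. Elsewhere, Gronwall's lemma for $f'\pm\la f$ costs a factor $\exp(C\mu\{d>1/|\la|\})\le|\la|^C$. Hence $|S(\la)|\le|\la|^Ce^{\ell|\Re\la|}$. Also $S(s)\ge s^{-1}\sinh s\ell$ by \eqref{JP}.

The energy identity excludes zeros with $\Re\la>0$. An entire function of exponential type with polynomial growth on $\ii\R$ satisfies $\sum|\Re z_j^{-1}|<\infty$, cf.~\cite[Lectures~16, 17]{L}. So Hadamard's theorem gives the product in \eqref{Had}, and $\beta\le\ell$ because $|1+s/z_j|\ge1$. Thus
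\[
\Phi(s)=2\beta s+\sum_jg(s,z_j),\qquad g(s,z):=\frac12\log\Big(1+\frac{4s\Re z}{|s-z|^2}\Big).
\]
With $k(s,z):=s\Re z/(s^2+|z|^2)$ we have
\[
g(s,z)\ge c\,k(s,z),\qquad\frac1\sigma\int_\sigma^{2\sigma}g(s,z)\,\dd s\le C\,k(\sigma,z).
\]
For the second bound, note that $|s-z|^2\ge c(\sigma^2+|z|^2)$ unless $\Re z\ge\sigma/2$ and $|z|\le4\sigma$, and in that case both sides are of order one. Since $\sum_jk(\sigma,z_j)=o(\sigma)$, we get (i). Together with the growth bound on $S(-s)$, this gives $\beta\ge0$. Claim (ii) follows from $k(s,z)\ge\min\{s/\sigma,\sigma/s\}k(\sigma,z)$. Claim (iii) follows from $k(s,z)\ge\frac s2\Re z^{-1}$ for $|z|\ge s$.
\end{proof}

Two obstructions to fast decay are classical, cf.~\cite{CZ}: too little mass, and overdamping. We need them in the following form.

\begin{lemma}\label{lem:obs}
Let $0\le a\in L^1(\cI)$.
\begin{enumerate}[\upshape(i)]
\item $\om(a)\le\int_\cI a$, and $\|B_{0,1}(s)\|<1$ for $0<s<\om(a)$.
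\item If $\|B_{0,X}(s)\|\le1$ for $0<s\le\Sigma$, then
\begin{equation}\label{dyadic}
\int_t^{2t}a\le C\Big(1+\frac1{\Sigma t}\Big),\qquad 0<t\le X/3 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Re z_j\ge\om$ for all zeros $-z_j$ of $D$, then \eqref{Had} gives $|D(-\om-t)|\le|D(-\om+t)|$ for $t>0$. As $s\to\infty$ we have $\|B_{0,1}(s)\|\to0$ and $\Tr B_{0,1}(s)\to\int a$, so the determinants in \eqref{JP} tend to $\exp(\pm\int a)$. Letting $t\to\infty$ yields $\om\le\int a$.

The norm $\|B_{0,1}(s)\|$ is continuous in $s$, tends to $0$ as $s\to0$, and can equal $1$ only where $D(-s)=0$. This completes the proof of (i). For (ii), use \eqref{BS} with $s=\min\{1/t,\Sigma\}$ and a cut-off function supported in $(t/2,3t)$.
\end{proof}

\begin{theorem}\label{thm:exist}
For $1<p\le\infty$ and $M>0$, the supremum $\Omega_p(M)$ is attained.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:obs}, $\Omega_p(M)\le M$. A maximizing sequence has a subsequence converging weakly-$*$ to some $a\ge0$ with $\|a\|_p\le M$. The Volterra series shows that the functions $D$ converge locally uniformly. Since $D(0)=1$, Hurwitz's theorem gives $\om(a)\ge\Omega_p(M)$.
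\end{proof}

\section{Decay rate and shape for large $M$}

Let $1<p\le\infty$ and $q:=p/(p-1)$, and put
\[
J:=\int_0^1(1-u^2)^{q/2-1}\,\dd u,\qquad\gamma:=\frac2{qJ^2},\qquad C_p:=\gamma^{1/q}\Big(\frac q{q+1}\Big)^{1/p}.
\]
We also set $C_1:=1$. Let $U\colon[0,\infty)\to[0,1]$ solve
\[
U'=\frac2{qJ}(1-U^2)^{q/2},\qquad U(0)=0 .
\]
Define $b_p:=\gamma(1-U^2)^{q-1}$ where $U<1$, and $b_p:=0$ elsewhere. For example,
\[
b_2(y)=\cosh^{-2}y,\qquad b_{3/2}(y)=\frac{32}{3\pi^2}\Big(1+\frac{64y^2}{9\pi^2}\Big)^{-2}.
\]
We have $-U''=2b_pU$, and the substitution $u=U(y)$ gives
\begin{equation}\label{profile}
\int_0^\infty b_p=1,\quad\|b_p\|_p=C_p,\quad\int_0^\infty U'^2=\frac2{q+1},\quad C_p\|1-U^2\|_q=\frac q{q+1}.
\end{equation}

\begin{theorem}\label{thm:rate}
As $M\to\infty$, the following hold.
\begin{enumerate}[\upshape(i)]
\item For $1\le p<2$,
\[
\Omega_p(M)=(1+o(1))\,(M/C_p)^{p/(3p-2)} .
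\]
\item For $2\le p\le\infty$ there is $c>0$ such that
\[
c\,M^{p/(4p-4)}\le\Omega_p(M)\le(1+o(1))\,(M/C_p)^{p/(3p-2)} .
\]
In particular, $\Omega_2(M)$ is of exact order $M^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:shape}
Let $1<p\le\infty$, let $a_M$ be any optimal damping, and let $\om:=\Omega_p(M)$. After replacing $a_M(x)$ by $a_M(1-x)$ where necessary, the following hold as $M\to\infty$.
\begin{enumerate}[\upshape(i)]
\item $\int a_M\psi\,\dd x\to\int\psi(x)x^{-1}\,\dd x$ for every $\psi\in C_c(\cI)$. In particular, for large $M$ no optimal damping is symmetric, and the optimum is not unique.
\item If $1<p<2$, then
\[
\big\|a_M-\om^3b_p\big(\om^2(1-\cdot)\big)\big\|_p=o(M).
\]
\end{enumerate}
\end{theorem}

The proofs occupy the rest of this section.

\subsection{Technical steps for the lower bound}

For $a=1/x$ one has $\fL(x;\la)=xe^{\la x}$, so this damping does not reflect at all. We first imitate it by a bounded damping, with exponential accuracy in a range of frequencies. The device is to match moments, in the spirit of the Gaussian spectral rules of Druskin and Knizhnerman \cite{DK}.

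\begin{lemma}\label{lem:left}
There is $\eps>0$ with the following property. For all large integers $n$ and all $X>0$ there is a piecewise smooth function $a_0$ on $(0,X)$, vanishing on $(0,\eps X/(4n^2))$ and satisfying $0\le a_0\le2/x$, whose solution $f=\fL$ obeys
\[
|f'(X)-(\la+1/X)f(X)|\le e^{-n},\qquad|\la|\le\frac n{20X}.
\]
\end{lemma}

\begin{proof}
By scaling, let $X=1$. Put $x_1:=1/(4n^2)$ and $x_0:=\eps x_1$. Let $\mathcal P$ be the space of real polynomials of degree less than $n$, with the norm $\|\cdot\|$ of $L^2(x_1,1)$. Nikolskii's inequality and Markov's inequalities in $L^\infty$ and $L^2$, cf.~\cite{BE,HST}, give
\begin{equation}\label{poly}
\sup_{[0,1]}|\psi|\le Cn\|\psi\|,\qquad\|\psi'\|\le Cn^2\|\psi\|,\qquad\|\psi\|_{L^2(0,1)}\le C\|\psi\|
\end{equation}
for $\psi\in\mathcal P$. Let $R:=C_0x_0^2n$, with an absolute constant $C_0$ fixed below. For $h\in\mathcal P$ with $\|h\|\le R$ set
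\[
a_0:=0\ \text{on }(0,x_0),\qquad a_0:=\frac1x\ \text{on }(x_0,x_1),\qquad a_0:=\frac1x+\frac h{x^2}\ \text{on }(x_1,1).
\]
By \eqref{poly}, $|h|\le C\eps^2x_1$, so $0\le a_0\le2/x$ if $\eps$ is small. From now on $h$ is extended by zero outside $(x_1,1)$.

Write $f=xe^{\la x}u$, and let $V:=u'/(2\la)$, $P:=u+V$ and $v:=x^2e^{2\la x}V$. For $x>x_0$ the equation for $f$ becomes
\[
v'=he^{2\la x}u,\qquad P'=\frac{hu}{x^2}-\frac{2V}x .
\]
The initial values are
\[
u(x_0)=\frac1{x_0}\int_0^{x_0}e^{-2\la t}\,\dd t,\qquad v(x_0)=\int_0^{x_0}g_0(y)e^{2\la y}\,\dd y,\quad g_0(y):=-(x_0-y)_+ .
\]
Let $\la=\ii k$ with $k$ real. On $(x_0,x_1)$, $v$ is constant and $|V|\le x_0^2/(2x^2)$. Hence
\begin{equation}\label{P1}
|P(x_1)|\le2,\qquad|P(x_1)-1|\le2|k|x_0+\eps^2 .
\end{equation}
On $(x_1,1)$, as long as $|u|\le4$, we have $|v|\le C\eps^2x_1x$, and so
\begin{equation}\label{P2}
|V|\le C\eps^2,\qquad|P'|\le C\eps^2x_1x^{-2}.
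\end{equation}
These bounds give $|u|\le2+C\eps^2$, so they hold on all of $(x_1,1)$.

Let $H(t,x):=\int_t^xh(y)e^{2\ii ky}\,\dd y$. Substituting $u=P-V$ and integrating by parts,
\begin{equation}\label{vx}
v(x)=v(x_0)+P(x_1)H(x_1,x)+\int_{x_1}^xP'(t)H(t,x)\,\dd t-\int_{x_1}^x\frac{h(t)}{t^2}v(t)\,\dd t .
\end{equation}
We estimate the terms in $L^2(\dd k)$, at first on bounded intervals. By Plancherel's theorem, $H(t,x)$ has norm at most $CR$, and $v(x_0)$ has norm at most $Cx_0^{3/2}\le C\eps^{-1/2}R$. By \eqref{P2} and Minkowski's inequality, the third term has norm at most $C\eps^2R$. The fourth has norm at most $C\eps^2\sup_t\|v(t)\|_{L^2(\dd k)}$. It follows that this supremum is at most $C\eps^{-1/2}R$, and so the fourth term has norm at most $C\eps^{3/2}R$.

Next let $k_*:=\eps^{-2/3}n^2$. An integration by parts and \eqref{poly} give
\[
\int_{|k|>k_*}|H(x_1,1)|^2\,\dd k\le C\Big(\frac{n^2}{k_*}+\frac{n^4}{k_*^2}\Big)R^2\le C\eps^{2/3}R^2 .
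\]
Together with \eqref{P1}, this shows that $(P(x_1)-1)H(x_1,1)$ has norm at most $C\eps^{1/3}R$.

The function
\[
v(1)=\frac{e^\la}{2\la}\big(f'(1)-(\la+1)f(1)\big)
\]
is entire and is $O(e^{\Re\la+|\Re\la|})$. By the Paley--Wiener theorem and \eqref{vx},
\[
v(1)=\int_0^1g(y)e^{2\la y}\,\dd y,\qquad g=g_0+h+e_h,\qquad\|e_h\|_{L^2(0,1)}\le C\eps^{1/3}R,
\]
with $g$ real. Define $F(h)\in\mathcal P$ by $\langle F(h),\psi\rangle=-\int_0^1(g_0+e_h)\psi$ for $\psi\in\mathcal P$. The map $F$ is continuous, because the moments of $g$ are Taylor coefficients of $v(1)$. By \eqref{poly},
\[
\|F(h)\|\le C'x_0^2n+C\eps^{1/3}R,
\]
where $C'$ does not depend on $C_0$. Choose $C_0=2C'$, and then $\eps$ small. Then $F$ maps the ball $\|h\|\le R$ into itself, and it has a fixed point by Brouwer's theorem.

For this $h$, the first $n$ moments of $g$ vanish, while $\|g\|_1\le C$. Hence $|v(1)|\le C(2e|\la|/n)^n$ for $|\la|\le n/20$, and the claim follows for large $n$.
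\end{proof}

Call $b$ a \emph{layer} if it has the following properties:
\begin{itemize}
\item $b$ is entire, positive on $\R$, and decreasing for large $y>0$;
\item $|b(y)|\le Ce^{-c(\Re y)^2}$ for $|\Im y|\le1$;
\item for some $\theta<1$ and all $u$ with $u(0)=0$,
\begin{equation}\label{layer}
\int_0^\infty b>1,\qquad2\int_0^\infty b\,u^2\le\theta\int_0^\infty u'^2 .
\end{equation}
\end{itemize}

\begin{proposition}\label{prop:constr}
Let $b$ be a layer. For every large $\om$ there is a non-negative $a\in BV(\cI)$ with $\om(a)\ge\om$ and
\[
a(x)\le\frac2x\,\mathbf 1_{\{x>c\,\om^{-4}\}}+\om^3b\big(\om^2(1-x)\big).
\]
\end{proposition}

\begin{proof}
Let $K\ge1$ be a large constant depending on $b$, and let $\om$ be large in terms of $K$. Put $X:=\om^{-2}$ and $n:=\lceil40K\om\rceil$. Let $a=a_0$ on $(0,X)$, with $a_0$ from Lemma~\ref{lem:left}, and let
\[
a(x):=\frac1x+\om^3b\big(\om^2(1-x)\big),\qquad X\le x\le1 .
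\]
We must show that $D(\la)\ne0$ for $-\om\le\Re\la\le0$.

Let $f=\fL$ and $L_\pm:=f'\pm\la f$, so that $L_\pm'=\pm\la L_\pm+a(L_+-L_-)$. For $E:=|L_+|^2+|L_-|^2$ and $N:=|L_+|^2-|L_-|^2$ we get
\begin{equation}\label{flux}
E'=2(\Re\la+a)N,\qquad N'\ge2(\Re\la)E .
\end{equation}

\emph{Step 1: $|\la|\ge K\om^3$.} The quotient $\eta:=N/E$ vanishes at $0$ and satisfies $\eta'\ge-2\om-2a\eta^2$. Since $a\le2/x$ on $(0,X)$ and $\om X$ is small, comparison gives $\eta\ge-4\om x$ there. So we may renormalize $f$ in such a way that $|L_+(X)|=1$ and $|L_-(X)|\le2$.

On $[X,1]$ we construct WKB solutions by an optimally truncated iteration, as in \cite{N}. Let $\rho:=X/2$, and let $A(x)$ be the supremum of the analytic continuation of $a|_{[X,1]}$, in modulus, over the disc of radius $\rho$ about $x$. Then $A\le C\om^3$ and $\int_X^1A\le C\om$. For either sign, define
\[
w_0:=0,\qquad w_{j+1}:=\pm\Big(a-\frac{w_j'+w_j^2}{2\la}\Big),\qquad m:=\lfloor|\la|\rho/10\rfloor .
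\]
Apply Cauchy's estimate on the discs of radius $\rho(1-j/(2m))$ about $x$. Since $(2m/\rho+4A)/(2|\la|)\le e^{-1}$, induction gives
\[
|w_j|\le2A(x),\qquad|w_{j+1}-w_j|\le e^{-j}A(x)
\]
on the $j$-th disc, for $j\le m$. Denote $w_m$ by $w_\pm$. Then $|w_\pm\mp a|\le CA/K$ on $[X,1]$, and the functions $y_\pm:=\exp\int_X^x(\pm\la+w_\pm)$ satisfy
\[
y_\pm''=(\la^2+2\la a+r_\pm)y_\pm,\qquad|r_\pm|\le2|\la|Ae^{-m}.
\]

The Wronskians $W_\pm:=f'y_\pm-fy_\pm'$ satisfy $|W_\pm(X)|=|L_\mp(X)|+o(1)$ and $W_\pm'=-r_\pm fy_\pm$. By \eqref{flux}, $|f|$ and $|y_\pm|$ are at most $e^{C\om}$, with $C$ independent of $K$. Since $m\ge|\la|/(20\om^2)-1$, the variation of $W_\pm$ on $[X,1]$ is $o(1)$ if $K$ is large. Hence $|W_-(1)/W_+(1)|\ge1/8$. But if $f(1)=0$, then
\[
\Big|\frac{W_-(1)}{W_+(1)}\Big|=\Big|\frac{y_-(1)}{y_+(1)}\Big|\le\exp\Big(2\om-2\int_X^1a+\frac{C\om}K\Big)\le e^{-c\om}
\]
for large $K$, because $\int_0^\infty b>1$. This is a contradiction.

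\emph{Step 2: $|\la|\le K\om^3$.} Return to the normalization $f'(0)=1$. Consider first the larger region $|\la|\le2K\om^3$, $|\Re\la|\le2\om$. Since $\int_0^Xa\le C\log\om$, \eqref{flux} gives $E(X)\ge\om^{-C}$. By Lemma~\ref{lem:left}, the function $r:=f'/f-\la-1/x$ therefore satisfies $|r(X)|\le e^{-30\om}$. Moreover,
\[
r'=-2(\la+1/x)r-r^2+2\la(a-1/x).
\]
On $(X,\xi)$, where $\xi:=1-\om^{-5/4}$, we have $|a-1/x|\le C\om^3\exp(-c\,\om^{3/2})$. Thus $f(\xi)\ne0$ and $|r(\xi)|\le e^{-20\om}$. As $r(\xi)$ is analytic in $\la$ and real for real $\la$, Cauchy's estimate gives $|\Im r(\xi)|\le|\Im\la|/2$ for $|\la|\le K\om^3$, $|\Re\la|\le\om$.

Suppose now that $f(1)=0$ for $\la=-\sigma+\ii k$ with $0\le\sigma\le\om$. Then
\begin{equation}\label{energy}
\int_\xi^1\big(|f'|^2+(\la^2+2\la a)|f|^2\big)\,\dd x+\big(\la+1/\xi+r(\xi)\big)|f(\xi)|^2=0 .
\end{equation}
If $k\ne0$, the imaginary part gives
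\[
\tfrac14|f(\xi)|^2\le\int_\xi^1(\sigma-a)|f|^2 .
\]
The subset of $[\xi,1]$ where $\om^3b(\om^2(1-x))<\om$ is an interval starting at $\xi$. On it $a\le2\om$, and the Volterra equation with initial point $\xi$ gives $|f|\le C|f(\xi)|$. Outside it $a\ge\sigma$. So the right-hand side is at most $C\om^{-1/4}|f(\xi)|^2$, a contradiction.

If $k=0$, we use \eqref{layer} and the bound $f^2\le\om^{-5/4}\int_\xi^1f'^2$ on $[\xi,1]$. Then \eqref{energy} gives
\[
\int_\xi^1f'^2\le2\om\int_\xi^1af^2+\om f(\xi)^2\le(\theta+C\om^{-1/4})\int_\xi^1f'^2,
\]
which is again impossible.
\end{proof}

\subsection{Technical steps for the upper bound}

We first identify the possible limits of dampings whose decay rate tends to infinity.

\begin{lemma}\label{lem:limit}
If $\mu$ is admissible and $D(\la)\equiv e^\la$, then $\mu=\dd x/x$ or $\mu=\dd x/(1-x)$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:obs}, $\|B_{0,1}(s)\|<1$ for all $s>0$. By \eqref{BS} and \eqref{JP}, all values $S(x,y;-s)$ are positive. Letting $s\to\infty$, we see that every atom of $\mu$ has mass at most $1$. Call an atom \emph{critical} if its mass is $1$.

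Suppose $0<x<y<1$ and $(x,y)$ contains no critical atom. Schur's test gives $\limsup_{s\to\infty}\|B_{x,y}(s)\|<1$, and $\Tr B_{x,y}(s)$ is bounded. Hence
\begin{equation}\label{free}
S(x,y;-s)\asymp e^{s(y-x)}/s,\qquad s\to\infty .
\end{equation}
Note also that \eqref{JP} and $D(s)=e^s$ give
\begin{equation}\label{trace}
\Tr B_{0,1}(s)\ge\log\det(1+B_{0,1}(s))\ge\log2s,
\end{equation}
so $\mu$ has infinite mass.

\emph{Step 1: the position of critical atoms.} Let $x_*\le1/2$ be a critical atom, and let $\kappa$ be the kernel of $B=B_{0,1}(s)$. Testing $B^2\le B$ on the indicator function of $\{x_*\}$, we find
\[
\int_{t\ne x_*}\kappa(x_*,t)^2\,\dd\mu(t)\le1-\kappa(x_*,x_*)\le Ce^{-2sx_*}.
\]
On compact subsets of $\cI$ we have $\kappa(x_*,t)\ge ce^{-s|t-x_*|}$ for large $s$. So $\mu$ vanishes on $(0,2x_*)\setminus\{x_*\}$. The reflected statement holds as well, and $\mu$ has infinite mass. It follows that there is at most one critical atom. If there is one, we reflect so that it lies at $x_*<1/2$. If there is none, we put $x_*:=0$.

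\emph{Step 2: the exponents.} Let $\bL(y)$ and $\bR(y)$ be the numbers $\beta$ in \eqref{Had} for $\fL(y;\cdot)$ and $\fR(y;\cdot)$. Along a sequence from Proposition~\ref{prop:basic}(i),
\[
\fL(y;-s)=e^{s(y-2\bL(y))+o(s)},\qquad\fR(y;-s)=e^{s(1-y-2\bR(y))+o(s)} .
\]
From \eqref{Pl} with $w=0$ and \eqref{free}, we obtain
\[
\bL(y)=\min\{\bL(x)+y-x,\ \bL(z)\}\qquad\text{for }x_*\le x<y<z<1,\ x>0,
\]
and there is a similar formula for $\bR$. We have $\bL(x)\le x$ and $\bR(z)\le1-z$. If $x_*>0$, then $\bL(x_*)=0$ by Step~1. Hence there are $\tL,\tR\in[0,1-x_*]$ with
\[
\bL(y)=\min\{y-x_*,\tL\},\qquad\bR(y)=\min\{1-y,\tR\},\qquad x_*<y<1 .
\]
We claim that
\begin{equation}\label{cover}
x_*+\tL+\tR\ge1 .
\end{equation}
Otherwise choose $x<y$ in $(x_*+\tL,1-\tR)$. By \eqref{Pl},
\begin{equation}\label{Pl2}
\fL(y)\fR(x)=\fL(x)\fR(y)+D\,S(x,y).
\end{equation}
At $\la=-s$ the left-hand side is exponentially larger than $\fL(x)\fR(y)$. Comparing its exponent with that of $D\,S(x,y)$ gives $\tL+\tR=1$, a contradiction.

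If $\bR(y)=1-y$, then \eqref{Green} gives $\fR(y;s)\le Ce^{s(1-y)}$, so the product in \eqref{Had} is empty. Thus $\fR(y;\la)=(1-y)e^{\la(1-y)}$, and $\mu=\dd x/(1-x)$ on $(1-\tR,1)$. If $x_*=0$, we get in the same way that $\fL(x;\la)=xe^{\la x}$ and $\mu=\dd x/x$ on $(0,\tL)$. In that case $\tL$ and $\tR$ cannot both be positive, for \eqref{Green} would give $x(1-y)\le1/(2s)$ for all $s$. By \eqref{cover}, one of them equals $1$. This proves the lemma if there is no critical atom.

\emph{Step 3: there is no critical atom.} Suppose $x_*>0$. Let $x_*<y<1$ with $y\le1-\tR$, so that $\bL(y)=y-x_*$ by \eqref{cover}. We combine \eqref{Pl2}, Proposition~\ref{prop:basic}(i) and \eqref{Green}:
\[
\frac{\sinh sx_*}s\,\frac{\fR(y;-s)}{\fR(x_*;-s)}\le\fL(y;-s)\le e^{-2s(y-x_*)}\fL(y;s)\le\frac{e^{s-2s(y-x_*)}}{2s\,\fR(y;s)} .
\]
Hence, uniformly in such $y$ and in $s\ge1$,
\begin{equation}\label{star}
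\fR(y;s)\fR(y;-s)\le Ce^{s(1-2y+x_*)}\fR(x_*;-s).
\end{equation}

Assume first that $\tR>0$. Take $y=1-\tR$; Steps 1 and 2 show that $y\ge2x_*$. The left-hand side of \eqref{star} equals $\tR^2$. The positive function $\fR(\cdot;-s)$ satisfies $f''\le s^2f$, and its Cauchy data at $y+$ are known. With $\ell=y-x_*$, comparison gives
\[
\fR(x_*;-s)\le e^{-s\tR}\big(\tR e^{-s\ell}+s^{-1}\sinh s\ell\big).
\]
So the right-hand side of \eqref{star} is $O(1/s)$, a contradiction.

Assume now that $\tR=0$. Take $y=1-c_0/s$, with $c_0$ so small that $\Tr B_{y,1}(s)\le1/2$. Then $\fR(y;\pm s)\ge c/s$, and \eqref{star} gives $\det(1-B')\ge c/s$ for $B':=B_{x_*,1}(s)$. Let
\[
m(s):=\int_{[2x_*,1)}\big(1-e^{-2s(1-t)}\big)\,\dd\mu(t).
\]
By \eqref{trace}, $m(s)\ge\log2s-1$. Moreover $\Tr B'\ge(1-e^{-2sx_*})m(s)$. Hence the eigenvalues $\nu_j$ of $B'$ satisfy $\prod(1-\nu_j)e^{\nu_j}\ge c$. Each factor is at most $1$, so there is $\theta<1$ with $\|B_{x_*,1}(\sigma)\|\le\theta$ for all large $\sigma$.

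Write $r=1-t$, and insert into \eqref{BS} the function $re^{-\sigma r}$, cut off on $(x_*,2x_*)$. This gives
\[
\int_{[2x_*,1)}4\sigma r^2e^{-2\sigma r}\,\dd\mu\le\frac\theta\sigma+O(e^{-c\sigma}).
\]
Now integrate in $\sigma$ up to $s$. We have $\int_0^s4\sigma r^2e^{-2\sigma r}\,\dd\sigma=1-(1+2sr)e^{-2sr}$, and $\int_{[2x_*,1)}2sre^{-2sr}\,\dd\mu\le C$ by admissibility. Thus $m(s)\le\theta\log s+C$, which contradicts the lower bound on $m(s)$.
\end{proof}

The next result says that the end at which the limit is singular is not overdamped, even far beyond the range given by Lemma~\ref{lem:obs}.

\begin{proposition}\label{prop:rigid}
Let $a_n\ge0$ satisfy $\om_n:=\om(a_n)\to\infty$ and $\|a_n\|_1\le\om_n^5$. After reflecting some of the $a_n$, the following hold.
\begin{enumerate}[\upshape(i)]
\item $a_n\,\dd x\to\dd x/x$ when tested against functions in $C_c(\cI)$.
\item For every $\Lambda\ge1$ there is $X>0$ such that, for all large $n$, the operators associated with $a_n$ satisfy $\|B_{0,X}(s)\|<1$ for $0<s\le\Lambda\om_n$.
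\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $n$. By Lemma~\ref{lem:obs}, \eqref{dyadic} holds at both ends with $X=1$ and $\Sigma=\om$. We sum it over dyadic $t\ge\om^{-6}$, and use $\|a\|_1\le\om^5$ where $d<\om^{-6}$. For $\delta>0$ and $s\le\Lambda\om$ this gives
\begin{equation}\label{tight}
\int_{d<\delta}d\,a\le C\Big(\delta+\frac{\log\om}\om\Big),\qquad\Tr B_{x,y}(s)\le\int a\min\{1,2sd\}\le C\Lambda\log\om .
\end{equation}

Every subsequence thus has a further subsequence converging to an admissible measure $\mu$. By the first bound in \eqref{tight} and the Volterra series, the functions $S(x,y;\cdot)$ converge locally uniformly to those of $\mu$, provided that $x$ and $y$ are not atoms. By Hurwitz's theorem, the function $D$ of $\mu$ has no zeros. By Proposition~\ref{prop:basic} it equals $e^\la$. Lemma~\ref{lem:limit} now yields (i).

To prove (ii), fix $\Lambda$. By \eqref{JP} and \eqref{tight},
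\begin{equation}\label{upper}
|S(x,y;\pm s)|\le\om^Ce^{s(y-x)},\qquad 1\le s\le\Lambda\om .
\end{equation}
Let $\Phi_{x,y}$ be the function $\Phi$ of Proposition~\ref{prop:basic} for the interval $(x,y)$. Since $D'(0)\to1$, part (iii) of that proposition gives $\Phi_{0,1}(s)\ge cs$ for $s\le\om$.

For the limit $\dd x/x$, the function $\Phi_{1/4,1}(s)$ stays bounded as $s\to\infty$. Apply Proposition~\ref{prop:basic}(ii) to $a$ with $s$ fixed, and let first $n$ and then $s$ tend to infinity. This gives $\overline\Phi_{1/4,1}(\om/4)=o(\om)$. Hence $\fR(1/4;-s)\ge e^{3s/4-o(\om)}$ on at least half of the interval $\om/4<s<\om/2$. For these $s$, \eqref{Pl2} with $x=1/4$ and $y=1/2$, together with \eqref{upper}, gives
\[
\fL(1/2;-s)\le e^{o(\om)}\big(1+e^{s/2-cs}\big).
\]
Therefore $\overline\Phi_{0,1/2}(\om/4)\ge c\,\om$. Proposition~\ref{prop:basic}(ii) now provides $\eta=\eta(\Lambda)>0$ such that
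\begin{equation}\label{small}
|\fL(1/2;-s)|\le\om^Ce^{s/2-\eta\om},\qquad\om\le s\le\Lambda\om .
\end{equation}

Fix $X<1/2$ with $2\Lambda X<\eta$, and suppose that $\fL(X;-s)=0$ for some $s\in[\om,\Lambda\om]$. We work at $\la=-s$. The solution $u:=S(\cdot,X)$ is then a multiple of $\fL$ and vanishes at both ends of $(0,X)$. So by \eqref{upper},
\[
|u'(0)|\le\int_0^X|u''|\le(s^2+2s\|a\|_1)\sup|u|\le\om^Ce^{sX}.
\]
Hence $|\fL'(X)|=1/|u'(0)|\ge\om^{-C}e^{-sX}$. By (i) and Schur's test, $\|B_{X,1/2}(s)\|\to0$ while the trace stays bounded. So $S(X,1/2)\ge ce^{s(1/2-X)}/s$, and
\[
|\fL(1/2)|=|\fL'(X)|\,S(X,1/2)\ge\om^{-C}e^{s/2-2sX}.
\]
This contradicts \eqref{small} for large $n$. Thus $\|B_{0,X}(s)\|$, which is less than $1$ for $s<\om$, does not reach $1$ for $s\le\Lambda\om$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:shape}}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
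\emph{Lower bounds.} Let $1<p\le2$. The function $U$ is a positive increasing solution of $-U''=2b_pU$, so $2\int b_pu^2\le\int u'^2$ whenever $u(0)=0$. For $\eta>0$, the function $(1+\eta)^3b_p((1+\eta)^2y)$ therefore satisfies \eqref{layer}. Truncate it to a long bounded interval and convolve it with a narrow Gaussian. The conditions \eqref{layer} are stable under small perturbations in $L^1((1+y)\,\dd y)$, because $u(y)^2\le y\int u'^2$. We thus obtain layers $b$ with $\|b\|_{L^p(0,\infty)}$ arbitrarily close to $C_p$ and $\int_0^\infty b$ arbitrarily close to $1$.

The damping of Proposition~\ref{prop:constr} satisfies
\[
\|a\|_p\le\om^{3-2/p}\|b\|_{L^p(0,\infty)}+C\om^{4-4/p}\qquad(1<p\le\infty).
\]
For $p=1$ the last term is replaced by $C\log\om$. The first term dominates for $p<2$, and the sum is $O(\om^{4-4/p})$ for $p\ge2$. This proves all the lower bounds.

\emph{Upper bounds.} For $p=1$ use Lemma~\ref{lem:obs}(i). Let $p>1$, and consider any sequence of dampings with $\om=\om(a)\to\infty$ and $\|a\|_p\le C\om^{3-2/p}$. It suffices to show that $\liminf\om^{2/p-3}\|a\|_p\ge C_p$. We reflect as in Proposition~\ref{prop:rigid}.

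Let $\delta>0$ and $\Lambda\ge1$. H\"older's inequality bounds the integral of $a$ over $(0,\delta\om^{-2})$ by $C\delta^{1/q}\om$. On the rest of $(0,1-\om^{-3/2})$ we sum \eqref{dyadic}, taking $\Sigma=\Lambda\om$ near $x=0$, as Proposition~\ref{prop:rigid}(ii) allows, and $\Sigma=\om$ elsewhere. This gives
\[
\limsup\frac1\om\int_0^{1-\om^{-3/2}}a\le C\Big(\delta^{1/q}+\frac1{\Lambda\delta}\Big).
\]
Letting $\Lambda\to\infty$ and then $\delta\to0$, we see that the left-hand side vanishes. Define
\[
\tilde b(y):=\om^{-3}a(1-y/\om^2)\,\mathbf 1_{\{0<y<\om^{1/2}\}} .
\]
Lemma~\ref{lem:obs}(i) then gives $\int\tilde b\ge1-o(1)$.

We conclude by a duality argument of the kind used by Keller \cite{Ke}. Insert $u(x)=U(\om^2(1-x))\chi(x)$ into \eqref{BS}, with $s=\om$ and $\theta=1$. Here $\chi=1$ for $1-x\le\om^{-3/2}$, $\chi=0$ for $1-x\ge2\om^{-3/2}$, and $\chi$ is linear in between. Dividing by $\om^2$, we obtain $2\int\tilde bU^2\le\int U'^2+o(1)$. By \eqref{profile},
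\begin{equation}\label{dual}
C_p\|1-U^2\|_q-o(1)\le\int\tilde b\,(1-U^2)\le\|\tilde b\|_p\|1-U^2\|_q .
\end{equation}
Since $\|\tilde b\|_p\le\om^{2/p-3}\|a\|_p$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Theorem~\ref{thm:rate}, $\om\to\infty$ and $\|a_M\|_1\le M\le C\om^4$. So (i) follows from Proposition~\ref{prop:rigid}(i).

Let $1<p<2$. Then $M=(C_p+o(1))\om^{3-2/p}$, so the rescaled dampings satisfy $\|\tilde b\|_p\le C_p+o(1)$ as well as \eqref{dual}. By \eqref{profile}, $\int b_p(1-U^2)=C_p\|1-U^2\|_q$. Hence $\|\tilde b+b_p\|_p\ge2C_p-o(1)$, and $\tilde b\to b_p$ in $L^p(0,\infty)$ by uniform convexity. In particular, the part of $a_M$ on $(1-\om^{-3/2},1)$ has norm $(1-o(1))M$. The remaining part then has norm $o(M)$, and (ii) follows.
\end{proof}

\section{Further remarks and two open problems}

The optimal shape does depend on the size of the norm, as anticipated in \cite{FHS}. If $M\le\pi$, all eigenvalues of the constant damping $M$ have real part $-M$. By Lemma~\ref{lem:obs} and H\"older's inequality, $\Omega_p(M)=M$, and for $p>1$ the constant is the only optimizer. Theorem~\ref{thm:shape} shows that both symmetry and uniqueness are lost as $M$ grows. It also shows that the damping $1/x$ is forced in the limit, although, for $1<p<2$, the limit inside $\cI$ accounts for none of the norm.

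The first problem we leave open is the correct exponent for $p>2$, together with the constant for $p=2$. In our construction the absorbing end has norm of order $\om^{4-4/p}$ and the layer has norm of order $\om^{3-2/p}$, so the more expensive end changes at $p=2$. Our upper bound sees only the layer. We expect the exponent $p/(4p-4)$ to be correct for $p>2$, possibly with a logarithmic factor, but we have not proved this.

The second concerns dampings which change sign. The assumption $a\ge0$ is used throughout the proof of the upper bound, and we do not know whether Theorems~\ref{thm:rate} and~\ref{thm:shape} remain true without it.

\end{document}
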